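# Endogenous Treatment Models with Social Interactions and Unrestricted Public Unobservables: Identification and Root-n Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Bayesian network games in which each individual has her own unknown distribution of payoff shocks, the players share arbitrary information that the researcher does not observe, and friendships may depend on that information in any way. We show that, at a stable equilibrium, a nonnegative peer effect is nevertheless point identified from one cross-section of binary choices. This requires a randomized payoff shifter, whose support may be arbitrarily short, and an undirected network containing two individuals at distance three. Identification rests on an exact moment equality that is linear in the peer effect and involves no nuisance function. For positive peer effects it gives a closed-form estimator that is root-$n$ consistent and asymptotically normal on any connected network of bounded degree. In the endogenous treatment model of Lin and Vella (2024) we recover both peer effects and, when the outcome shifter has wider support, the treatment coefficient. Identification can fail among isolated pairs and under complete information.

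## 1 Introduction

Friends tend to make similar choices. They may influence one another, they may respond to circumstances they share, or they may have become friends because they were alike. Separating the first explanation from the other two is a central problem in the study of social interactions (Manski, 1993). It matters for policy because only influence carries a subsidy from its recipient to others.

For discrete choices the standard tool is a game of incomplete information (Brock and Durlauf, 2001; Lee, Li and Lin, 2014; Xu, 2018). Lin and Vella (2024) place one such game in each equation of an endogenous treatment model, and Chen and Sasaki (2025) use one to recover marginal exposure effects. Lin and Vella single out three assumptions on which their approach depends: the researcher observes everything the players commonly know, the network is exogenous, and the shocks have a parametric distribution. The first two exclude the rival explanations. The third allows the unobserved beliefs to be computed.

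Existing relaxations substitute other structure. Goldsmith-Pinkham and Imbens (2013), Johnsson and Moon (2021) and Auerbach (2022) control for homophily by modeling link formation, with linear or partially linear outcomes. Public unobservables have been allowed to take finitely many values (Aguirregabiria and Mira, 2019) or to be common to a group (Bhattacharya, Dupas and Kanaya, 2024; Lin, Shi and Zheng, 2026). With unrestricted group effects, Brock and Durlauf (2007) and Volpe (2026) obtain partial identification. Lewbel and Tang (2015) avoid parametric shocks through regressors with large support.

Randomization alone does not settle the matter. In a linear model, friends' subsidies are valid instruments (Bramoullé, Djebbari and Fortin, 2009). With discrete choices, the effect of a friend's subsidy depends on the peer effect and on how close *both* individuals are to indifference. Homophily in responsiveness therefore resembles influence, even in an experiment. The closest design-based work, Menzel (2025), allows heterogeneous equilibrium responses and recovers weighted averages of their derivatives. In a discrete choice game these derivatives combine the peer effect with unknown densities.

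We make three contributions. The first is an exact moment equality for the peer effect that holds without any of the three assumptions. To our knowledge it is the first point identification result for this class of games that permits unrestricted individual-level public unobservables and needs only local variation in a shifter. The second is a closed-form estimator, with feasible inference from one large network. It never solves the game, and it covers ordered and bounded continuous actions as well as binary ones. The third is a root-$n$ estimator of the treatment coefficient under the same unrestricted heterogeneity.

Several ingredients have precedents. Score weighting comes from Stoker (1986). Allen and Rehbeck (2020) and Maes and Malhotra (2024) combine Slutsky symmetry with higher derivatives or moments of demand. Writing a Hessian minor through products of first derivatives is familiar from the Monge–Ampère equation (Lewicka and Pakzad, 2017), and equation (6) below is a discrete Green's identity. What we add is that these devices, applied to four distinct players, eliminate all the unknown distributions while using one binary choice per player.

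Some restrictions remain. Friendships must be reciprocal, whereas Lin and Vella allow directed nominations. The shifter must be randomized and must enter only its recipient's payoff. As in their model, the peer effect is common to all individuals and private shocks are independent given the public information.

Section 2 presents the model and the identification results. Section 3 covers estimation and Section 4 concludes. Proofs are in the Appendices.

## 2 A Model of Social Interactions with Public Unobservables

### 2.1 Econometric Model

There are $n$ individuals on an observed network with symmetric adjacency matrix $A$ and no self-links. Let $F_i$ be the set of $i$'s friends, $N_i=\max\{1,|F_i|\}$, and $d(i,j)$ the network distance. The outcome and treatment are

$$Y_i=1\{x_i+\gamma D_i+\delta W_i+u_i>0\},\tag{1}$$

$$D_i=1\{z_i+\alpha V_i+v_i>0\}.\tag{2}$$

The scalars $z_i$ and $x_i$ are payoff shifters, such as subsidies. They fix the units of $\alpha$, $\delta$ and $\gamma$. The pair $(u_i,v_i)$ is known to $i$ and contains every other determinant of her payoffs, including covariates, contextual effects and public unobservables.

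Let $\mathbb I$ be everything the players commonly know before the shifters are drawn. It includes $A$, and the researcher need observe nothing else in it. Players see $z$ before choosing $D$, and see $D$ and $x$ before choosing $Y$. Their beliefs are

$$V_i=\frac1{N_i}\sum_{j\in F_i}E(D_j\mid\mathbb I,z),\qquad W_i=\frac1{N_i}\sum_{j\in F_i}E(Y_j\mid\mathbb I,z,D,x).$$

**Assumption 1.** *(i) Given $\mathbb I$, the pairs $(u_i,v_i)$ are independent across individuals. (ii) The $2n$ shifters are independent of each other and of $(\mathbb I,u,v)$. Each $z_i$ has a known density $p$ that is continuously differentiable on $\mathbb R$, positive on an open interval $\mathcal Z\ni0$, and zero elsewhere. Both $z_i$ and its score $s(z_i)=-p'(z_i)/p(z_i)$ have finite moments of all orders. Each $x_i$ has a known density $q$ with the same properties.*

**Remark 1.** The distribution of $(u_i,v_i)$ may differ across individuals and depend on $\mathbb I$ in any way. The correlation between $u_i$ and $v_i$ is unrestricted, and so is the process that generated the network from the public information. Part (ii) allows normal shifters. It also allows $p(z)\propto\exp\{-1/(1-z^2/\epsilon^2)\}$ on $(-\epsilon,\epsilon)$ for any $\epsilon>0$.

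From now on probabilities are conditional on $\mathbb I$ unless stated otherwise. Put $G_i(t)=\Pr(v_i>-t)$. The equilibrium choice probabilities solve

$$P_i=G_i(t_i),\qquad t_i=z_i+\frac{\alpha}{N_i}\sum_{j}A_{ij}P_j,\qquad i=1,\dots,n.\tag{3}$$

**Assumption 2.** *There are constants $M\ge2$ and $K$ such that: (i) $|F_i|\le M$, $|\alpha|\le K$, and each $G_i$ is continuously differentiable with $G_i'\le K$; (ii) the equilibrium played, $P(z)$, is continuously differentiable on $\mathcal Z^n$, with $\sum_j|\partial P_i/\partial z_j|\le K$ for all $i$ and $z$.*

Define

$$J_{ij}=\frac1{N_j}\frac{\partial P_i}{\partial z_j},\qquad H=\operatorname{diag}\big(G_i'(t_i)/N_i\big).$$

We call the equilibrium *stable* if $\alpha HA$ has spectral radius below one at every $z$.

**Remark 2.** Suppose the usual condition of moderate social influence holds, so that $G_i'\le\bar g$ with $|\alpha|\bar g<1$. Then (3) is a contraction, the equilibrium is unique and stable, and the implicit function theorem gives (ii) with bound $\bar g/(1-|\alpha|\bar g)$. Assumption 2 also permits stronger interactions and multiple equilibria, selected in any way on the basis of $\mathbb I$. It rules out a jump between equilibria caused by the experiment.

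### 2.2 Peer Effects

Let $s_i=s(z_i)/N_i$ and

$$\omega_{ij}=s_iD_j-s_jD_i .$$

For each individual $k$ define

$$B_k=\{j:d(k,j)\le3\},\qquad \mathcal L_k=\{l:d(k,l)=3\},$$

$$\mathcal C_k=\{(i,j):i\in F_k,\ j\in F_i,\ d(k,j)=2\}.$$

Thus $\mathcal C_k$ lists the links that leave $k$'s circle of friends. Our two statistics are

$$a_k=\sum_{l\in\mathcal L_k}(s_lD_k+s_kD_l),\qquad b_k=\Big(\sum_{l\in\mathcal L_k}\omega_{lk}\Big)\Big(\sum_{(i,j)\in\mathcal C_k}\omega_{ij}\Big).\tag{4}$$

Both are computed from the network, the shifters and the observed choices.

**Theorem 1.** *Under Assumptions 1 and 2, for every $k$,*

$$E\big[a_k-\alpha b_k\ \big|\ (z_j,v_j)_{j\notin B_k}\big]=0.\tag{5}$$

*Moreover, $E\,a_k=2\sum_{l\in\mathcal L_k}E\,J_{kl}$.*

Since (5) holds for every realization of $\mathbb I$, it holds whatever the distribution of the public unobservables and the network.

The proof has two parts. First, $J$ is symmetric and, for $l\in\mathcal L_k$,

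$$J_{kl}=\alpha\sum_{(i,j)\in\mathcal C_k}\big(J_{ki}J_{jl}-J_{kj}J_{il}\big).\tag{6}$$

On a line of four individuals $k,i,j,l$, with $\Delta=\det(H^{-1}-\alpha A)$, the left side equals $\alpha^3/\Delta$ and the term in parentheses equals $\alpha^2/\Delta$. The unknown densities enter only through $\Delta$, so the ratio of the two averages is $\alpha$ however $\Delta$ is distributed.

Second, the average of the term in parentheses is observable. An average of products of individual derivatives ordinarily is not. Here, for distinct $i,j,k,l$,

$$E[\omega_{ij}\omega_{lk}]=2E\big[J_{ki}J_{jl}-J_{kj}J_{il}\big].\tag{7}$$

Distance three ensures that the four individuals are distinct. This matters because one binary choice provides no unbiased measure of $P_i^2$.

**Corollary 1.** *Under Assumptions 1 and 2, if $E\sum_ka_k\ne0$ then*

$$\alpha=\frac{E\sum_ka_k}{E\sum_kb_k}.$$

*Suppose that $\alpha\ge0$, the equilibrium is stable, $G_i'(t_i)>0$ for all $i$ and $z$, and some two individuals are at distance three. Then $E\sum_ka_k=0$ if and only if $\alpha=0$, so $\alpha$ is point identified.*

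A diameter of at least three is also the sufficient condition that Bramoullé, Djebbari and Fortin (2009) give for the linear model with network fixed effects. For negative $\alpha$ the moment equality still holds, and $E\sum_ka_k\ne0$ is a testable relevance condition.

**Remark 3.** The proofs of Theorem 1, Corollary 1 and Theorem 3(i)–(iii) use (2) only through the fact that $D_i\in[0,1]$ is a function of $(t_i,v_i)$ that is nondecreasing in $t_i$, with mean $G_i(t_i)$. They therefore apply to ordered, censored and bounded continuous actions.

### 2.3 Treatment Effects

Given $z$, each $D_i$ depends only on $v_i$. The pairs $(u_i,v_i)$ thus remain independent given $(z,D)$. The outcome probabilities solve

$$Q_i=G_i^O(x_i+\delta W_i),\qquad G_i^O(t)=\Pr(\gamma D_i+u_i>-t\mid z,D).$$

This system has the form (3). Selection into treatment changes only the functions $G_i^O$, which we never need to know. Hence **Theorem 1 and Corollary 1 hold for $\delta$**, conditional on $(z,D)$ and with $(x,Y,q)$ in place of $(z,D,p)$, whenever their conditions hold in the outcome game.

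Local variation cannot in general reveal $\gamma$. If $|\gamma|$ exceeds the range of $x_i+\delta W_i$, the treated and untreated are observed on disjoint parts of the distribution of $u_i$, and that distribution can absorb a further increase in $|\gamma|$. For this parameter we use a wider outcome shifter.

**Assumption 3.** *(i) For a known $L$, $|u_i|+|\gamma|+|\delta|\le L$, and $q$ is positive on $[-2L,2L]$. (ii) For some $c>0$ and every $(z,D)$, each $G_i^O$ is continuously differentiable, with $(G_i^O)'\le K$ and $|\delta|(G_i^O)'\le1-c$.*

Fix a continuous density $\varphi$ supported in $[-L,L]$. Let $\bar Y_k=N_k^{-1}\sum_{j\in F_k}Y_j$ and

$$w_k(\tau)=\prod_{j\in F_k}\frac{\varphi(x_j-\tau/N_j)}{q(x_j)} .$$

Define the transformed outcome

$$Y_k^*(\delta)=w_k(0)\,\frac{(Y_k-1\{x_k>0\})\,1\{|x_k|\le L\}}{q(x_k)}-\frac{\bar Y_k\,1\{x_k<-L\}}{\Pr(x_k<-L)}\int_0^\delta w_k(\tau)\,d\tau.\tag{8}$$

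The first term is the special regressor transformation of Lewbel (2000). The second removes the peer term, including the feedback from $k$'s outcome to her friends and back.

**Theorem 2.** *Under Assumptions 1–3,*

$$E\big[Y_k^*(\delta)\ \big|\ z,D,(x_j,u_j)_{j\notin B_k}\big]=\gamma D_k+E(u_k\mid z,D).\tag{9}$$

*Consequently $E[s_kY_k^*(\delta)]=\gamma E[s_kD_k]$, where $E[s_kD_k]=E\,J_{kk}$. The latter is positive under the conditions in the second part of Corollary 1.*

**Remark 4.** Suppose $\gamma$ is replaced by an individual gain $\gamma_k$ that belongs to $k$'s private type and obeys the same bound. The proof of (9) is unchanged, with $E(\gamma_kD_k+u_k\mid z,D)$ on the right. If $\mathrm{MTE}_k(t)=E(\gamma_k\mid v_k=-t)$ is continuous, then $E(\gamma_kD_k\mid z)=\int_{-\infty}^{t_k}\mathrm{MTE}_k\,dG_k$. Integration by parts gives

$$E[s_kY_k^*(\delta)]=E[\mathrm{MTE}_k(t_k)J_{kk}].$$

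The ratio $E\sum_k s_kY_k^*(\delta)/E\sum_k s_kD_k$ is then a weighted average of marginal treatment effects (Heckman and Vytlacil, 2005), measured in payoff units. The weights are nonnegative at a stable equilibrium with $\alpha\ge0$.

### 2.4 Limits of Identification

Neither a condition on the network nor the presence of private information can simply be dropped.

**Proposition 1.** *Let $\alpha>0$.*

*(i) Suppose $\mathcal Z$ is bounded and the network consists of disjoint pairs. There is a distribution of public unobservables, independent across pairs, such that the law of $(z,D)$ is also generated by every $\alpha'$ near $\alpha$ under some other such distribution. All these models satisfy Assumptions 1 and 2, have $G_i'(t_i)>0$, and have a unique equilibrium.*

*(ii) Suppose instead that $v$ is public and players respond to their friends' actual choices. On any network with degrees at most $M$, if $\mathcal Z\subset(-\alpha/2M,\alpha/2M)$, then for every $v$ and $\alpha'>\alpha$ there is a $v'$ such that $(\alpha,v)$ and $(\alpha',v')$ have the same best responses at every $z$.*

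Part (ii) accords with Khan and Nekipelov (2018), who find that private information makes interaction parameters easier to learn.

## 3 Estimation

### 3.1 Model Parameters

Let $r_n=6+\lceil\log\log n\rceil$. The procedure for $\alpha$ has three steps.

1. Compute $a_k$ and $b_k$ from (4) for every individual.
2. Set $\hat\alpha=\sum_ka_k\big/\sum_kb_k$.
3. For a trial value $\alpha'$, compute
$$T_n(\alpha')=\sum_k(a_k-\alpha'b_k),\qquad\hat\sigma_n^2(\alpha')=\Big|\sum_{d(k,h)\le r_n}(a_k-\alpha'b_k)(a_h-\alpha'b_h)\Big| .$$

The same steps applied to $(x,Y,q)$ give $\hat\delta$. The variance estimator has the network HAC form of Kojevnikov, Marmer and Song (2021).

We consider an arbitrary sequence of economies in which the design and the constants in the assumptions are fixed. The network, the functions $G_i$ and the parameters may change with $n$. The next assumption gives primitive conditions for nondegeneracy.

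**Assumption 4.** *There are $c>0$ and a compact interval $\mathcal Z_0\subset\mathcal Z$, on which $s$ is not constant, such that: (i) at least $cn$ individuals have $\mathcal L_k\neq\emptyset$; (ii) $\alpha\ge c$ and the equilibrium is stable; (iii) $G_i'(t)\ge c$ and $c\le G_i(t)\le1-c$ for all $i$ and all $t\in\mathcal Z_0+[0,\alpha]$.*

At most $M^2+1$ individuals lie within distance two of any individual. Part (i) therefore holds on every connected network with $n>M^2+1$.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and put $\sigma_n^2=\operatorname{Var}T_n(\alpha)$.*

*(i) If $\liminf_n n^{-1}|E\sum_ka_k|>0$, then $\hat\alpha-\alpha=O_P(n^{-1/2})$.*

*(ii) If $\liminf_n\sigma_n^2/n>0$, then $T_n(\alpha)/\hat\sigma_n(\alpha)\xrightarrow{d}N(0,1)$.*

*(iii) If both conditions hold, then*

$$\frac{\sum_kb_k}{\hat\sigma_n(\hat\alpha)}\,(\hat\alpha-\alpha)\xrightarrow{d}N(0,1).$$

*(iv) Assumption 4 implies both conditions.*

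The conclusions hold along every sequence, so they are uniform over the economies that satisfy the conditions with given constants. They therefore also hold unconditionally when $\mathbb I$ is random. For the same reason they apply to $\hat\delta$ if the outcome game satisfies the conditions for every $(z,D)$, with common constants. Neighborhoods may grow exponentially with distance.

Inverting the test in (ii) gives a confidence set in the manner of Anderson and Rubin (1949), whose validity does not require relevance. This is useful because $E\,a_k$ is of order $\alpha^3$ for small $\alpha$. Weak peer effects and narrow experiments will require large samples.

### 3.2 Treatment Effects

The treatment coefficient is estimated in two further steps.

1. Truncate $\hat\delta$ to $[-L,L]$ and compute $Y_k^*(\hat\delta)$ from (8).
2. Set $\hat\gamma=\sum_ks_kY_k^*(\hat\delta)\big/\sum_ks_kD_k$.

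**Theorem 4.** *Let Assumptions 1–3 hold. If $\liminf_nn^{-1}|\sum_kE\,J_{kk}|>0$ and $\hat\delta-\delta=O_P(n^{-1/2})$, then $\hat\gamma-\gamma=O_P(n^{-1/2})$. In particular, if Assumption 4 holds in both games, then $(\hat\alpha,\hat\delta,\hat\gamma)$ is root-$n$ consistent.*

## 4 Conclusion

Peer effects in a Bayesian network game can be separated from shared unobservables and homophily without modeling either. Reciprocal friendships make the equilibrium response to subsidies symmetric, and symmetry makes certain products of individual responses observable. A small experiment on one network then yields a linear moment equality and a root-$n$ estimator. With a wider outcome shifter, the treatment coefficient is estimable at the same rate. Directed links, correlated private information, and the most precise use of the moment equality remain open.

## Appendix A: Proofs of Theorem 1 and Corollary 1

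**Step 1: the equilibrium identity.** Differentiating (3) gives

$$J=HR,\qquad R=I+\alpha AJ.\tag{A.1}$$

For every diagonal matrix $\Lambda$, the matrix

$$\Lambda J+\alpha J^{\top}A\Lambda J=R^{\top}\Lambda J=R^{\top}\Lambda HR$$

is symmetric. Taking $\Lambda=I$ shows that $J$ is symmetric, because $J^\top AJ$ is. For general $\Lambda$, equating the matrix with its transpose now gives

$$\Lambda J-J\Lambda=\alpha J(\Lambda A-A\Lambda)J.$$

Let $\Lambda$ be the indicator of $\{k\}\cup F_k$. The links with exactly one end in this set are those in $\mathcal C_k$. For $l\in\mathcal L_k$, the $(k,l)$ entry of the last display is (6).

**Step 2: integration by parts.** Let $\bar E$ denote expectation given $(z_j,v_j)_{j\notin B_k}$, and let $\partial_j=N_j^{-1}\partial/\partial z_j$. Let $f$ and $g$ be bounded, continuously differentiable functions of $z$ with bounded gradients. The density $p$ vanishes at the ends of $\mathcal Z$ and $p'$ is integrable. Hence, for $j\in B_k$,

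$$\bar E[s_jf]=\bar E[\partial_jf].\tag{A.2}$$

This remains true if both integrands are multiplied by the score of another coordinate. We also have, for $l\in\mathcal L_k$,

$$\bar E\big[f\,(s_l\partial_kg-s_k\partial_lg)\big]=\bar E\big[\partial_lf\,\partial_kg-\partial_kf\,\partial_lg\big].\tag{A.3}$$

To see this, take a smooth function $w(z_k,z_l)$ with compact support in $\mathcal Z^2$. If $g$ is twice continuously differentiable, its mixed derivatives cancel on integrating by parts, so

$$\iint f(\partial_kw\,\partial_lg-\partial_lw\,\partial_kg)=\iint w(\partial_lf\,\partial_kg-\partial_kf\,\partial_lg).$$

Only first derivatives appear, so mollification extends this to continuously differentiable $g$. The function $p(z_k)p(z_l)$ and its gradient are $L^1$ limits of such $w$ and their gradients. Passing to the limit gives (A.3).

**Step 3: the moments.** Fix $l\in\mathcal L_k$ and $(i,j)\in\mathcal C_k$. These four individuals are distinct, and the choices are independent given $z$. We may therefore replace $D$ by $P$ inside $\bar E[\omega_{ij}\omega_{lk}]$. Put $\Omega=s_lP_k-s_kP_l$. Applying (A.2) in coordinates $i$ and $j$,

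$$\bar E[\omega_{ij}\omega_{lk}]=\bar E\big[(J_{ji}-J_{ij})\Omega+P_j\partial_i\Omega-P_i\partial_j\Omega\big].$$

The first term vanishes by symmetry. Symmetry also gives

$$\partial_i\Omega=s_lJ_{ki}-s_kJ_{li}=s_l\partial_kP_i-s_k\partial_lP_i.$$

By (A.3),

$$\bar E[P_j\partial_i\Omega]=\bar E[J_{ki}J_{jl}-J_{kj}J_{il}].$$

Interchanging $i$ and $j$ reverses the sign. This proves (7), with $\bar E$ in place of $E$.

Finally, (A.2) gives $\bar E[s_lD_k+s_kD_l]=2\bar E J_{kl}$. Summing (7) over $\mathcal C_k$ and $\mathcal L_k$ and using (6) yields

$$\alpha\bar E\,b_k=2\sum_{l\in\mathcal L_k}\bar EJ_{kl}=\bar E\,a_k.$$

This proves Theorem 1. ∎

**Proof of Corollary 1.** The ratio formula follows from (5). At a stable equilibrium, (A.1) gives $J=\sum_{m\ge0}(\alpha HA)^mH$. If $\alpha\ge0$, all terms are nonnegative. For any path $k,i,j,l$,

$$J_{kl}\ge\alpha^3H_{kk}H_{ii}H_{jj}H_{ll},\qquad J_{kk}\ge H_{kk}.\tag{A.4}$$

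Thus $E\sum_ka_k>0$ when $\alpha>0$. When $\alpha=0$, $J$ is diagonal and $E\sum_ka_k=0$. ∎

## Appendix B: Proof of Theorem 2

Condition on $(z,D)$ and put $\bar u_k=E(u_k\mid z,D)$. By Assumption 3(ii), the outcome game is a contraction. Its equilibrium is unique and continuously differentiable in $x\in\mathbb R^n$.

Consider the game among the other players when $Q_k$ is fixed at zero. It too is a contraction. Let $\mathcal W(x_{-k})$ be the average equilibrium probability of $k$'s friends in that game. Fixing $Q_k$ at $y$ instead has the same effect on the others as adding $\delta y\nu$ to $x_{-k}$, where $\nu_j=A_{jk}/N_j$. Uniqueness implies that in the original game

$$W_k=\mathcal W(x_{-k}+\delta Q_k\nu).\tag{B.1}$$

Hold $x_{-k}$ fixed and let $x_k$ run from $-L$ to $L$. By Assumption 3(i), $Q_k$ runs from zero to one. The index $t=x_k+\delta W_k$ passes from below to above the support of $G_k^O$, which is the distribution function of $-(\gamma D_k+u_k)$. Integration by parts, a change of variables and (B.1) give

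$$\begin{aligned}
\int_{-L}^L\big(Q_k-1\{x_k>0\}\big)dx_k&=-\int x_k\,dQ_k=-\int t\,dG_k^O(t)+\delta\int W_k\,dQ_k\\
&=\gamma D_k+\bar u_k+\int_0^\delta\mathcal W(x_{-k}+\tau\nu)\,d\tau .
\end{aligned}$$

On the event $x_k<-L$ we have $Q_k=0$, so $\bar Y_k$ has conditional mean $\mathcal W(x_{-k})$. The mean of (8) given $x_{-k}$ is therefore

$$w_k(0)(\gamma D_k+\bar u_k)+\int_0^\delta\big[w_k(0)\mathcal W(x_{-k}+\tau\nu)-w_k(\tau)\mathcal W(x_{-k})\big]d\tau.$$

Now integrate over the friends' shifters. The mean of $w_k(0)$ is one. The bracket has mean zero by the substitution $x_j\mapsto x_j+\tau/N_j$, which keeps the support of $\varphi$ inside $[-2L,2L]$. Since $Y_k^*$ does not depend on $u_j$ for $j\notin B_k$, this proves (9).

Lastly, $E[s_k\bar u_k]=E[s_ku_k]=0$, because $s_k$ has mean zero and is independent of $u_k$. The remaining claims follow from (A.2) and (A.4). ∎

## Appendix C: Proof of Proposition 1

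**(i)** Let each pair share a public unobservable $f>0$. For both members set

$$G(t)=\tfrac12+f\,(t-\alpha/2)\qquad\text{on }\mathcal Z+[0,\alpha].$$

For small $f$ this extends to a continuously differentiable distribution function with slope at most $f$, and $\alpha f<1$. The unique equilibrium satisfies

$$P_1+P_2-1=\mu_+(z_1+z_2),\qquad P_1-P_2=\mu_-(z_1-z_2),\qquad\mu_\pm=\frac f{1\mp\alpha f}.$$

The law of $(D_1,D_2)$ given $z$ is determined by the averages of $P_1$, $P_2$ and $P_1P_2$ over $f$. These depend only on the means of $\mu_+,\mu_-,\mu_+^2,\mu_-^2$.

As functions of $f$, these four and the constant are linearly independent, since they have poles of different orders at $\pm1/\alpha$. We can therefore choose five small values of $f$ at which their $5\times5$ matrix of values is invertible. Give each value probability $1/5$. For $\alpha'$ near $\alpha$ the corresponding matrix is still invertible. The weights that reproduce the same five means sum to one and are close to $1/5$, hence positive.

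**(ii)** Write $-v_i=\alpha n_i/N_i+e_i$, with $n_i$ an integer and $|e_i|\le\alpha/(2N_i)$. Put $-v_i'=\alpha'n_i/N_i+e_i$. Since $|z_i|<\alpha/(2N_i)$, individual $i$ follows the same rule in both models. She takes the treatment if more than $n_i$ friends do, declines it if fewer do, and takes it if and only if $z_i>e_i$ when exactly $n_i$ do. ∎

## Appendix D: Proofs of Theorems 3 and 4

Constants $C$ depend only on the design and the constants in the assumptions. We write $\|\cdot\|_\infty$ for the maximum absolute row sum of a matrix. The first lemma uses the weighting argument of Combes and Thomas (1973).

**Lemma D.1.** *We have $J_{ij}=0$ when $i$ and $j$ lie in different components. There is a $\kappa>0$, depending only on $M$ and $K$, such that $\sum_je^{\kappa d(i,j)}|J_{ij}(z)|\le C$ for all $i$ and $z$, the sum being over $i$'s component.*

*Proof.* By (A.1), $R=(I-\alpha AH)^{-1}$. It is block diagonal across components, and $\|R\|_\infty\le1+K^2M$. On $i$'s component let $\Lambda=\operatorname{diag}_j(e^{-\kappa d(i,j)})$. Since $A$ connects only neighbors,

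$$\|\Lambda(\alpha AH)\Lambda^{-1}-\alpha AH\|_\infty\le K^2M(e^\kappa-1).$$

Choose $\kappa$ so that this is at most $1/\{2(1+K^2M)\}$. A Neumann series gives $\|\Lambda R\Lambda^{-1}\|_\infty\le2(1+K^2M)$. Take row $i$ and use $J=HR$. ∎

We will also use the following fact. If the variables $\zeta_i$ have uniformly bounded moments of every order, then so does

$$\max_i|\zeta_i|e^{-\epsilon d(i,k)}\tag{D.1}$$

for each $\epsilon>0$. Indeed its moment of order $\theta$ is at most $C_\theta\sum_rM^re^{-\theta\epsilon r}$, which is finite for large $\theta$.

Let $\xi_j=(z_j,v_j)$ and $S_k=C(1+\sum_{j\in B_k}s_j^2)\ge1$. Call an array $(m_k)$ *local* if $m_k$ is a function of $(z_j,D_j)_{j\in B_k}$ that is bounded by $S_k$ in absolute value and is $S_k$-Lipschitz in each $D_j\in[0,1]$. The arrays $a_k$, $b_k$ and $s_kD_k$ are local. Call an array *centered* if $E[m_k\mid(\xi_j)_{j\notin B_k}]=0$ for all $k$.

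Let $\xi'$ be an independent copy of $\xi$. A superscript $k$ denotes a variable recomputed, in equilibrium, after $\xi_j$ is replaced by $\xi_j'$ for all $j\in B_k$. Put $\lambda=\kappa/8$.

**Lemma D.2.** *Let $(m_k)$ be local.*

*(a) For $r\ge6$, the variable $X_{k,r}=\sum_{h:d(h,k)>r}|m_h-m_h^k|$ satisfies $E[S_k^2X_{k,r}^2]\le Ce^{-2\lambda r}$.*

*(b) Each of the sums*

$$\sum_km_k,\qquad\sum_{d(k,h)\le r_n}m_km_h,\qquad\sum_{d(k,h)\le r_n}m_km_h^k$$

*differs from its mean by $o(n)$ in $L^1$.*

*(c) If the array is also centered, then $\sum_{h:d(h,k)>r}|E\,m_km_h|\le Ce^{-\lambda r}$ for $r\ge6$, and $\sum_h|E\,m_km_h|\le C$.*

*Proof.* (a) If $d(h,k)>r\ge6$, then $B_h$ and $B_k$ are disjoint. With $\tilde S_i=\sum_{h\in B_i}S_h$,

$$X_{k,r}\le\sum_{i:d(i,k)>r-3}\tilde S_i\,|D_i-D_i^k|.$$

None of these $i$ lies in $B_k$. Given $(z,z')$, the variables $|D_i-D_i^k|$ are independent and lie in $[0,1]$. By monotonicity of the action in the index, their means are $\pi_i=|P_i(z)-P_i(z^k)|$, which vanish outside $k$'s component.

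Integrate $J$ along the segment from $z$ to $z^k$. Lemma D.1 and the symmetry of $J$ give

$$\sum_ie^{\kappa d(i,k)}\pi_i\le C\sum_{j\in B_k}|z_j-z_j'|.$$

Apply (D.1) to $\tilde S_i^2$ with $\epsilon=\kappa/2$. It follows that

$$\sum_{i:d(i,k)>r-3}\tilde S_i^2\pi_i\le Ze^{-\kappa r/2},$$

where $Z$ is a function of $(z,z')$ with bounded moments of every order. Since $\tilde S_i\ge1$, conditional independence gives $E[X_{k,r}^2\mid z,z']\le(Z^2+Z)e^{-\kappa r/2}$. Multiply by $S_k^2$ and take expectations.

(b) Let $D_j^{[\rho]}$ be the action $j$ would take if all shifters at distance greater than $\rho$ from her were zero. Monotonicity, Lemma D.1 and (D.1) give

$$E|D_j-D_j^{[\rho]}|\le C\,E\max_{i:d(i,j)>\rho}|z_i|e^{-\kappa d(i,j)}\le Ce^{-\kappa\rho/2}.$$

Let $m_k^{[\rho]}$ be $m_k$ evaluated at these actions. It depends only on the $\xi_j$ within distance $\rho+3$ of $k$. By Hölder's inequality, $\|m_k-m_k^{[\rho]}\|_{2}\le Ce^{-\lambda\rho}$. The same bound holds after resampling, which preserves the law of $\xi$.

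Take $\rho=r_n^2$. Substituting these approximations changes each of the three sums by at most $CnM^{r_n+1}e^{-\lambda\rho}=o(n)$ in $L^1$. After the substitution, the total of the terms with a given $k$ has second moment at most $CM^{2r_n}$. It depends only on the $(\xi_j,\xi_j')$ within distance $\rho+r_n+3$ of $k$. Each sum therefore has variance at most $CnM^{2\rho+4r_n}=n^{1+o(1)}$.

(c) The variable $m_h^k$ depends only on $\xi'$ and $(\xi_j)_{j\notin B_k}$, so $E\,m_km_h^k=0$. Hence $|E\,m_km_h|\le E[S_k|m_h-m_h^k|]$, and (a) gives the first bound. The boundedly many terms with $d(h,k)\le6$ are each bounded. ∎

**Proof of Theorem 3.** Put $m_k=a_k-\alpha b_k$ and $T=T_n(\alpha)$. This array is local, and it is centered by Theorem 1. Lemma D.2(c) gives $\sigma_n^2\le Cn$.

*(i)* We have $\hat\alpha-\alpha=T/\sum_kb_k$. By (5), $|E\sum_kb_k|\ge|E\sum_ka_k|/K$. By Lemma D.2(b), $\sum_kb_k=E\sum_kb_k+o_P(n)$. The claim follows.

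*(ii)* We use Stein's method with conditional centering, as in Comets and Janžura (1998). The Wasserstein distance between a variable $U$ and $N(0,1)$ is at most the supremum of $|E[f'(U)-Uf(U)]|$ over functions with $|f|\le2$, $|f'|\le1$ and $|f''|\le2$ (Ross, 2011, Theorem 3.1).

Let $\Delta_k=\sum_h(m_h-m_h^k)$. The variable $T-\Delta_k$ depends only on $\xi'$ and $(\xi_j)_{j\notin B_k}$, so $m_k$ is orthogonal to every square-integrable function of it. Thus $\sigma_n^2=E\sum_km_k\Delta_k$. For $U=T/\sigma_n$,

$$E[Uf(U)]=\sigma_n^{-1}\sum_kE\big[m_k\{f(U)-f(U-\Delta_k/\sigma_n)\}\big].$$

Taylor's theorem bounds the Wasserstein distance by

$$\sigma_n^{-2}\,E\Big|\sum_km_k\Delta_k-\sigma_n^2\Big|+\sigma_n^{-3}\sum_kE\big[|m_k|\Delta_k^2\big].$$

Lemma D.2(a) with $r=6$ shows that $E[|m_k|\Delta_k^2]\le C$. The second term is therefore $O(n^{-1/2})$.

For the first term, split $\Delta_k$ according to whether $d(h,k)\le r_n$. By Lemma D.2(b), the near part of $\sum_km_k\Delta_k$ is within $o(n)$ of its mean in $L^1$. By Lemma D.2(a), the far part has $L^1$ norm at most $Cne^{-\lambda r_n}=o(n)$. Hence $T/\sigma_n\xrightarrow{d}N(0,1)$. Parts (b) and (c) of the lemma give $\hat\sigma_n^2(\alpha)=\sigma_n^2+o_P(n)$, which proves (ii).

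*(iii)* We have $(\hat\alpha-\alpha)\sum_kb_k=T$. By (i),

$$\hat\sigma_n^2(\hat\alpha)-\hat\sigma_n^2(\alpha)=O_P(n^{-1/2}\cdot nM^{r_n})=o_P(n).$$

*(iv)* If $z_i\in\mathcal Z_0$, then $t_i\in\mathcal Z_0+[0,\alpha]$ and $H_{ii}\ge c/M$. By (A.4),

$$E\sum_ka_k\ge2cn\cdot c^3(c/M)^4\Pr(z_1\in\mathcal Z_0)^4.$$

For the variance, condition on $z$. Then $T$ is a polynomial of degree two, with no squared terms, in the independent variables $D_j$. Let $\beta_{ki}(z)$ be the coefficient of $D_kD_i$ in $\sum_hb_h$. Products of distinct centered variables are orthogonal, so

$$\operatorname{Var}(T\mid z)\ge\alpha^2\sum_{k<i}\beta_{ki}^2\,P_k(1-P_k)P_i(1-P_i).\tag{D.2}$$

Take a shortest path $k,i,j,l$ of length three. Every monomial in $\sum_hb_h$ matches one choice with a score at distance three and the other choice with a score at distance one. For the monomial $D_kD_is_js_l$, the only possibility is to match $k$ with $l$ and $i$ with $j$. It therefore arises once in $b_k$ and once in $b_l$, each time with coefficient $-1$.

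Thus $\beta_{ki}$ is a nonzero multilinear polynomial in the variables $s(z_h)$ with $d(h,k)\le4$. Up to relabeling, it belongs to a finite list that depends only on $M$. Because $s$ is continuous and not constant on $\mathcal Z_0$, distinct multilinear monomials are linearly independent when all these $z_h$ range over $\mathcal Z_0$. Consequently

$$E\big[\beta_{ki}^2\,1\{z_h\in\mathcal Z_0\text{ whenever }d(h,k)\le4\}\big]$$

is bounded below by a positive constant. On this event $P_k$ and $P_i$ lie in $[c,1-c]$. At least $cn/2$ links begin such a path. Taking expectations in (D.2) gives $\sigma_n^2\ge n/C$. ∎

**Proof of Theorem 4.** Put $\eta_k=Y_k^*(\delta)-\gamma D_k-\bar u_k$. Then

$$(\hat\gamma-\gamma)\sum_ks_kD_k=\sum_ks_k\{Y_k^*(\hat\delta)-Y_k^*(\delta)\}+\sum_ks_k\eta_k+\sum_ks_k\bar u_k.$$

We show that each term on the right is $O_P(\sqrt n)$.

The weights $w_k(\tau)$ are bounded for $|\tau|\le L$, so $Y_k^*$ is Lipschitz in $\delta$ with a uniform constant. This handles the first term.

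Given $(z,D)$, the outcome game satisfies Assumption 2 by Remark 2. The array $(\eta_k)$ is local in that game, and it is centered by (9). By Lemma D.2(c), its conditional covariance matrix has bounded absolute row sums. The second term therefore has conditional mean zero and conditional variance at most $C\sum_ks_k^2$.

The third term equals $E(\sum_ks_ku_k\mid z,D)$. The variables $s_ku_k$ are independent with mean zero and bounded variance, so its second moment is at most $Cn$.

Finally, Lemma D.2(b) gives $\sum_ks_kD_k=\sum_kE\,J_{kk}+o_P(n)$, which proves the rate. Under Assumption 4, (A.4) gives $E\,J_{kk}\ge(c/M)\Pr(z_1\in\mathcal Z_0)$, and Theorem 3 gives the rates for $\hat\alpha$ and $\hat\delta$. ∎
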